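\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\sph}{S^{n-1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lf}{L\!f}
\newcommand{\Cb}{\overline{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}

\title{A Direct Computation of John's Ellipsoid\\ of the Cone of Nonnegative Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Blekherman proved that the largest ellipsoid inside the set of
nonnegative forms of degree $2k$ with integral $1$ on the sphere is an
$L^2$ ball, and he found its radius. We prove this theorem in a few lines,
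by evaluating one form of a competing ellipsoid at each point of the sphere
and integrating. The argument needs no polarity, no decomposition into
irreducible representations and no general theorem on extremal ellipsoids.
We also give short proofs of his results on coefficients of symmetry, on the
Loewner ellipsoid for sums of powers of linear forms, and on volume ratios.
\end{abstract}

\section{Introduction and Results}

\subsection{Introduction}

Fix $n\ge2$ and $k\ge1$. We write $P_{n,d}$ for the space of real forms of
degree $d$ on $\R^n$, and $D(n,d)=\binom{n+d-1}{d}$ for its dimension. We
identify a form with its restriction to the unit sphere $\sph$, so that
$(x_1^2+\dots+x_n^2)^k$ becomes the constant $1$. With $\sigma$ the uniform
probability measure on $\sph$, put
\[
\ip{f}{g}=\int fg\,d\sigma,\qquad \|f\|=\ip{f}{f}^{1/2}.
\]
Let $U\subset P_{n,2k}$ consist of the forms with integral $0$. Then $M=1+U$
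is the hyperplane of forms with integral $1$, and its dimension is
\[
N=D(n,2k)-1 .
\]
We write $B(\rho)=\{f\in M \mid \|f-1\|\le\rho\}$. Our main object is the
convex body
\[
\Cb=\{f\in M\mid f(x)\ge0\ \text{ for all } x\in\sph\}.
\]
We also consider the set $\overline{\lf}\subset M$ of sums of $2k$-th powers
of linear forms. More generally, for $m\ge k$, let $\overline{K}(2m)$ be the
set of $f\in M$ such that $(x_1^2+\dots+x_n^2)^{m-k}f$ is a sum of $2m$-th
powers of linear forms.

\emph{John's ellipsoid} of a convex body is the inscribed ellipsoid of
largest volume, and the \emph{Loewner ellipsoid} is the circumscribed one of
smallest volume. The \emph{coefficient of symmetry} of $K\subset M$ about $1$
is the largest $\alpha$ with $-\alpha(K-1)\subseteq K-1$.

Blekherman \cite{blek} determined John's ellipsoid of $\Cb$. He expanded the
point evaluations in Legendre harmonics, found the Loewner ellipsoid of their
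convex hull by Lagrange multipliers, and passed to the polar body. The
simplest proof we know of in the literature is due to Barvinok and Blekherman
\cite[(2.2), (2.4), (2.5)]{orbits}. It realizes $\Cb$ as the negative polar
of an orbit in a tensor power and splits the ambient space into irreducible
components. It locates the centers of the extremal ellipsoids by the general
existence and uniqueness theorem. It then finds the Loewner ellipsoid of the
orbit by averaging and the inequality of arithmetic and geometric means
(AM--GM), and dualizes. Erg\"ur \cite{ergur} studies the multihomogeneous
case using reproducing kernels, isotropic measures and John's criterion.

The proof below keeps only the averaging and AM--GM, and applies them to
$\Cb$ itself. That step is not new: it is the device by which Ball proves the
sufficiency of John's criterion \cite{ball92}, \cite[Lecture 3]{ball97}. Our
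observation is that, when it is carried out on the forms in the principal
axes of a competing ellipsoid, the other steps are unnecessary. Existence,
uniqueness and the position of the center all come out of one inequality.

\subsection{Convexity Results}

All the statements listed here are from \cite{blek}, and we cite them by
their numbers in the arXiv version. The first is the main theorem.
\begin{enumerate}
\item John's ellipsoid of $\Cb$ is the ball with center
$(x_1^2+\dots+x_n^2)^k$ and radius
\[
\frac{1}{\sqrt{\binom{n+2k-1}{2k}-1}}
\]
(\cite[Theorem 5.3]{blek}; Theorem \ref{main} below).
\item Both $\Cb$ and $\overline{\lf}$ have coefficient of symmetry
$1/(D(n,k)-1)$ about $1$ (\cite[Theorems 6.5 and 7.6]{blek};
Corollary \ref{sym} and Theorem \ref{powers}).
\item The Loewner ellipsoid of $\overline{\lf}$, and a ball contained in
$\overline{\lf}$, are given by explicit formulas
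(\cite[Theorem 7.6 and Corollary 7.7]{blek}; Theorem \ref{powers}).
\item For $m\ge k$,
\[
\left(\frac{\vol\overline{K}(2m)}{\vol\Cb}\right)^{1/N}\ge
\frac{m!\,\Gamma(m+\frac n2)}{(m-k)!\,\Gamma(m+k+\frac n2)}
\]
(\cite[Theorem 7.8]{blek}; Theorem \ref{ratio}).
\end{enumerate}
The balls inside $\overline{\lf}$ and around $\Cb$ were recently used by
G\"artner, Magron and Vallentin \cite{gmv} to decide weak membership in the
cone of sums of squares in polynomial time.

\subsection{Integral Inequalities}

Result (2) rests on the sharp inequality
\[
\|f\|_\infty\le D(n,k)\,\|f\|_1\qquad\text{for nonnegative } f\in P_{n,2k}.
\]
In \cite[Theorem 6.3]{blek} it is deduced from the fact that nonnegative
forms with an axis of symmetry are sums of squares, and the extremal forms
are found by a further induction. We get the inequality and the extremal
forms together, by factoring $f$ on each great circle through a point. For
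$n=2$ this is Fej\'er's classical argument \cite{fejer}. The corresponding
constant for nonhomogeneous polynomials on the sphere is found in
\cite[Proposition 5.2]{dgt}.

Section 2 has one lemma, and Section 3 proves the main theorem from it. These
two sections depend on nothing else. Section 4 treats the integral
inequalities and the symmetry of $\Cb$. Section 5 describes the dual body,
and Section 6 transfers that description to sums of powers of linear forms.

\section{Preliminaries}

In terms of its principal axes, an ellipsoid in $M$ is a set
\begin{equation}\label{ell}
E=\Bigl\{c+\sum_{i=1}^N t_ia_iu_i \Bigm| \sum_{i=1}^N t_i^2\le1\Bigr\},
\end{equation}
where $c\in M$, the semi-axes $a_i$ are positive, and $u_1,\dots,u_N$ is an
orthonormal basis of $U$. Its volume is $a_1\cdots a_N\vol B(1)$.

We need one standard identity.

\begin{lemma}\label{kernel}
Let $w_1,\dots,w_q$ be an orthonormal basis of a rotation invariant subspace
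$W\subseteq P_{n,d}$. Then, for every $x\in\sph$,
\[
\sum_{i=1}^q w_i(x)^2=\max_{w\in W,\ \|w\|=1}w(x)^2=q .
\]
\end{lemma}

\begin{proof}
The first equality is the Cauchy--Schwarz inequality with its equality case.
Rotations preserve the set of unit vectors of $W$ and are transitive on
$\sph$, so the maximum does not depend on $x$. The sum is therefore equal to
its integral, which is $q$.
\end{proof}

\section{John's Ellipsoid of the Cone of Nonnegative Polynomials}

\begin{theorem}\label{main}
The ball $B(1/\sqrt N)$ lies in $\Cb$, and every other ellipsoid in $\Cb$ has
strictly smaller volume.
\end{theorem}

\begin{proof}
If $u\in U$ and $\|u\|\le1/\sqrt N$, then $|u|\le1$ on $\sph$ by
Lemma \ref{kernel}, so $1+u\in\Cb$.

Now let $E\subseteq\Cb$ be an ellipsoid, written as in \eqref{ell}. Given
$x\in\sph$, take $t_i=-u_i(x)/\sqrt N$. By Lemma \ref{kernel},
$\sum t_i^2=1$. The form $c+\sum t_ia_iu_i$ thus belongs to $E$, and so it is
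nonnegative at $x$:
\begin{equation}\label{key}
\frac1{\sqrt N}\sum_{i=1}^N a_i\,u_i(x)^2\le c(x).
\end{equation}
Integrating over $x$ gives $\sum a_i\le\sqrt N$. By AM--GM,
\[
(a_1\cdots a_N)^{1/N}\le\frac1N\sum_{i=1}^N a_i\le\frac1{\sqrt N},
\]
that is, $\vol E\le\vol B(1/\sqrt N)$. If the volumes are equal, then every
$a_i$ is $1/\sqrt N$, and \eqref{key} reads $1\le c(x)$. Since $c$ has
integral $1$, this forces $c=1$, and $E=B(1/\sqrt N)$.
\end{proof}

\begin{remark}
The same proof applies to $\{1+u\mid u\in U,\ u\ge-1\}$ whenever $U$ is a
finite-dimensional invariant space of continuous functions of mean zero on a
homogeneous space of a compact group. This is the generality of
\cite[Theorem 2.4]{orbits}.
\end{remark}

\section{Coefficient of Symmetry of the Cone of Nonnegative Polynomials}

From now on $D=D(n,k)$. Take an orthonormal basis $h_1,\dots,h_D$ of
$P_{n,k}$, and for $e\in\sph$ let $z_e=\sum h_i(e)h_i$. Then
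$h(e)=\int hz_e\,d\sigma$ for every real or complex form $h$ of degree $k$,
and $\|z_e\|^2=z_e(e)=D$ by Lemma \ref{kernel}. By Cauchy--Schwarz,
\begin{equation}\label{cs}
|h(e)|^2\le D\int|h|^2\,d\sigma,
\end{equation}
with equality only for scalar multiples of $z_e$.

\begin{theorem}\label{max}
If $f\in\Cb$ and $e\in\sph$, then $f(e)\le D$. Equality holds if and only if
$f=z_e^2/D$.
\end{theorem}

\begin{proof}
The form $z_e^2/D$ lies in $\Cb$ and has the value $D$ at $e$.

Write the points of $\sph$ as $sw+te$, where $w\perp e$ is a unit vector and
$s^2+t^2=1$. Then $\sigma$ is obtained by choosing $w$ uniformly and,
independently, choosing $(s,t)$ from the probability measure $\nu$ on the
circle with density proportional to $|s|^{n-2}$.

Let $f\in\Cb$ and fix $w$. The binary form $f(sw+te)$ is nonnegative, so its
real linear factors have even multiplicity and its other linear factors come
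in conjugate pairs. Hence $f(sw+te)=|g(s,t)|^2$ for a complex binary form $g$
of degree $k$. Write $g=g_0+g_1$, with $g_0$ even and $g_1$ odd in $s$.

Substituting $t=x\cdot e$ and $s^2=|x|^2-(x\cdot e)^2$ in $g_0$ gives a
complex form $h(x)$ of degree $k$. It satisfies $h(sw'+te)=g_0(s,t)$ for
every unit vector $w'\perp e$. Thus
$\int|h|^2d\sigma=\int|g_0|^2d\nu$, and $|h(e)|^2=f(e)$ because $g_1(0,1)=0$.
Since $\nu$ is even in $s$, the parts $g_0$ and $g_1$ are orthogonal in
$L^2(\nu)$. So \eqref{cs} yields
\begin{equation}\label{circle}
\frac{f(e)}{D}\le\int|g_0|^2\,d\nu\le\int\bigl(|g_0|^2+|g_1|^2\bigr)\,d\nu
=\int f(sw+te)\,d\nu .
\end{equation}
The last integral has average $1$ over $w$, and therefore $f(e)\le D$.

Suppose that $f(e)=D$. The last integral is continuous in $w$, so
\eqref{circle} consists of equalities for every $w$. Then $g_1=0$, and $h$ is
a multiple of $z_e$ with $|h(e)|^2=D$. It follows that $f=|h|^2=z_e^2/D$ on
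the great circle through $e$ and $w$. These circles cover the sphere.
\end{proof}

In a basis of spherical harmonics, $z_e$ becomes the sum of Legendre
harmonics that appears in \cite[Theorem 6.3]{blek}.

\begin{cor}\label{sym}
The coefficient of symmetry of $\Cb$ about $1$ is $1/(D-1)$, and
$\Cb\subseteq B(\sqrt{D-1})$.
\end{cor}

\begin{proof}
For $\alpha>0$, the form $1-\alpha(f-1)$ is nonnegative exactly when
$\alpha(\max f-1)\le1$. The largest value of $\max f$ for $f\in\Cb$ is $D$,
which gives the first claim. For the second, $0\le f\le D$ implies
$\|f-1\|^2=\int f^2d\sigma-1\le D-1$.
\end{proof}

\begin{remark}
The other integral inequalities of \cite{blek} follow at once. For
$f\in P_{n,2k}$, apply Theorem \ref{max} to $f-\min f$ and $\max f-f$, after
scaling, to get
\[
\min f+\frac{\max f-\min f}{D}\le\int f\,d\sigma\le
\max f-\frac{\max f-\min f}{D}.
\]
For $f\in P_{n,k}$, apply Lemma \ref{kernel} to $f^l\in P_{n,kl}$ to get
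$\|f\|_\infty\le D(n,kl)^{1/(2l)}\|f\|_{2l}$.
\end{remark}

\section{Duality}

For $v\in\sph$, let $p_v\in P_{n,2k}$ be the form with $\ip{p_v}{f}=f(v)$ for
all $f\in P_{n,2k}$. In any orthonormal basis of $U$ we have
$p_v=1+\sum u_i(v)u_i$. Let
\[
Q=\conv\{p_v\mid v\in\sph\}\subset M.
\]

\begin{prop}\label{dual}
The Loewner ellipsoid of $Q$ is $B(\sqrt N)$. The coefficient of symmetry of
$Q$ about $1$ is $1/(D-1)$, and $Q\supseteq B(1/\sqrt{D-1})$.
\end{prop}

\begin{proof}
For the first claim we average as in \cite[Theorem 2.2]{orbits}, but leave
the center free. Lemma \ref{kernel} gives $\|p_v-1\|^2=N$, so
$Q\subseteq B(\sqrt N)$. Suppose that the ellipsoid \eqref{ell}, with center
$c=1+\sum c_iu_i$, contains $Q$. Then $\sum(u_i(v)-c_i)^2/a_i^2\le1$ for all
$v$. Integrating over $v$ gives
\[
\sum_{i=1}^N\frac{1+c_i^2}{a_i^2}\le1 .
\]
By AM--GM, $a_1\cdots a_N\ge N^{N/2}$, with equality only if $a_i=\sqrt N$
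and $c_i=0$ for all $i$.

Next put $A=\Cb-1$ and $A'=Q-1$. The set $A'$ is compact and convex, and it
contains $\int(p_v-1)\,d\sigma(v)=0$. Since $\ip{u}{p_v-1}=u(v)$ for
$u\in U$, the definition of $\Cb$ and the bipolar theorem give
\begin{align*}
A&=\{u\in U\mid\ip uq\ge-1\ \text{ for all }q\in A'\},\\
A'&=\{q\in U\mid\ip uq\ge-1\ \text{ for all }u\in A\}.
\end{align*}
So each of the inclusions $-\alpha A\subseteq A$ and $-\alpha A'\subseteq A'$
says that $\alpha\ip uq\le1$ on $A\times A'$, and the two coefficients of
symmetry agree. Corollary \ref{sym} gives their value. It also gives
$\|u\|\le\sqrt{D-1}$ on $A$, so $A'$ contains every $q\in U$ with
$\|q\|\le1/\sqrt{D-1}$.
\end{proof}

\section{Cone of Sums of Powers of Linear Forms}

Here we use the classical decomposition into spherical harmonics
\cite[Chapter IV, \S2]{sw}. On $\sph$, every $f\in P_{n,2k}$ is uniquely a
sum $f_0+\dots+f_k$, where $f_i$ is a harmonic form of degree $2i$. Every
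such sum belongs to $P_{n,2k}$, and the summands are pairwise orthogonal. In
particular $f_0=\int f\,d\sigma$.

For $m\ge k$ and $v\in\sph$, define
\[
\ell_{m,v}(x)=\frac{(x\cdot v)^{2m}}{\int y_n^{2m}\,d\sigma(y)},\qquad
T_mf=\int f(v)\,\ell_{m,v}\,d\sigma(v).
\]
The sums of $2m$-th powers of linear forms with integral $1$ make up the
compact set $\conv\{\ell_{m,v}\mid v\in\sph\}$. The operator $T_m$ is the one
used in \cite{blek}, and it goes back to Reznick \cite{rez}. In \cite{blek}
its eigenvalues come from the Rodrigues rule. We read them off from the
Gaussian integral behind Hecke's identity (see \cite[Chapter IV, \S3]{sw}).

\begin{lemma}\label{eigen}
For $f\in P_{n,2k}$ we have $T_mf=\sum_{i=0}^k\lambda_{m,i}f_i$ on $\sph$,
where
\[
\lambda_{m,i}=\frac{m!\,\Gamma(m+\frac n2)}{(m-i)!\,\Gamma(m+i+\frac n2)}
=\prod_{j=0}^{i-1}\frac{m-j}{m+\frac n2+j}.
\]
\end{lemma}

\begin{proof}
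Let $\gamma$ be the standard Gaussian measure on $\R^n$, and let $h$ be a
harmonic form of degree $2i\le 2m$. Completing the square and using the mean
value property, we get
\[
\int h(y)e^{x\cdot y}\,d\gamma(y)=e^{|x|^2/2}\int h(x+y)\,d\gamma(y)
=e^{|x|^2/2}h(x).
\]
Compare the terms of degree $2m$ in $x$. For $|x|=1$ this gives
\[
\frac1{(2m)!}\int h(y)(x\cdot y)^{2m}\,d\gamma(y)=\frac{h(x)}{2^{m-i}(m-i)!}.
\]
The integrand is homogeneous of degree $2m+2i$ in $y$, and
$\int|y|^{2j}d\gamma=2^j\,\Gamma(j+\frac n2)/\Gamma(\frac n2)$. In polar
coordinates we therefore obtain
\[
\int h(v)(x\cdot v)^{2m}\,d\sigma(v)
=\frac{(2m)!\,\Gamma(\frac n2)}{4^m\,(m-i)!\,\Gamma(m+i+\frac n2)}\;h(x).
\]
Dividing by the same identity for $h=1$ gives $T_mh=\lambda_{m,i}h$.
\end{proof}

We may thus regard $T_m$ as a self-adjoint operator on $P_{n,2k}$. It fixes
$1$ and preserves $U$, and its smallest eigenvalue is $\lambda_{m,k}>0$.

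\begin{theorem}\label{powers}
The Loewner ellipsoid of $\overline{\lf}$ is
\[
\Bigl\{f\in M\Bigm|\sum_{i=1}^k\lambda_{k,i}^{-2}\,\|f_i\|^2\le N\Bigr\}.
\]
The coefficient of symmetry of $\overline{\lf}$ about $1$ is $1/(D-1)$, and
$\overline{\lf}$ contains the ball with center $1$ and radius
\[
\frac{\lambda_{k,k}}{\sqrt{D-1}}
=\frac{k!\,\Gamma(k+\frac n2)}{\Gamma(2k+\frac n2)\sqrt{D-1}}.
\]
\end{theorem}

\begin{proof}
For $x,v\in\sph$ we have
$T_kp_v(x)=\ip{p_v}{\ell_{k,x}}=\ell_{k,x}(v)=\ell_{k,v}(x)$. So $T_k$ is an
affine automorphism of $M$ that fixes $1$ and takes $Q$ onto
$\overline{\lf}$. All three claims now follow from Proposition \ref{dual} and
Lemma \ref{eigen}.
\end{proof}

\begin{theorem}\label{ratio}
For $m\ge k$,
\[
\left(\frac{\vol\overline{K}(2m)}{\vol\Cb}\right)^{1/N}\ge\lambda_{m,k}
\ge1-\frac{k(n+2k-2)}{2m}.
\]
In particular, the left side is at least $1-\epsilon$ when also
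$m\ge(2k^2+kn)/\epsilon$.
\end{theorem}

\begin{proof}
The first inequality is argued as in \cite{blek}. If $f\in\Cb$, then
$f\,d\sigma$ is a probability measure, so $\int f(v)\ell_{m,v}\,d\sigma(v)$
lies in the convex hull of the forms $\ell_{m,v}$. This means that
$T_m\Cb\subseteq\overline{K}(2m)$. The determinant of $T_m$ on $U$ is at
least $\lambda_{m,k}^N$, which gives the bound. For the second inequality,
the product formula in Lemma \ref{eigen} yields
\[
\lambda_{m,k}=\prod_{j=0}^{k-1}\Bigl(1-\frac{\frac n2+2j}{m+\frac n2+j}\Bigr)
\ge1-\sum_{j=0}^{k-1}\frac{\frac n2+2j}{m}=1-\frac{k(n+2k-2)}{2m}.\qedhere
\]
\end{proof}

\begin{remark}
As $m\to\infty$, the operator $T_m$ tends to the identity. If $f\in M$ is
strictly positive on $\sph$, then $T_m^{-1}f\in\Cb$ for large $m$, and hence
$f\in\overline{K}(2m)$. This is the qualitative form of Reznick's theorem
\cite{rez}.
\end{remark}

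\begin{thebibliography}{99}

\bibitem{ball92} K. Ball, \textit{Ellipsoids of maximal volume in convex
bodies}, Geom. Dedicata 41 (1992), 241--250.

\bibitem{ball97} K. Ball, \textit{An elementary introduction to modern convex
geometry}, Flavors of Geometry, MSRI Publ. 31, Cambridge Univ. Press (1997),
1--58.

\bibitem{orbits} A. Barvinok, G. Blekherman, \textit{Convex geometry of
orbits}, Combinatorial and Computational Geometry, MSRI Publ. 52, Cambridge
Univ. Press (2005); arXiv:math/0312268.

\bibitem{blek} G. Blekherman, \textit{Convexity properties of the cone of
nonnegative polynomials}, Discrete Comput. Geom. 32 (2004), 345--371;
arXiv:math/0211176.

\bibitem{dgt} F. Dai, D. Gorbachev, S. Tikhonov, \textit{Nikolskii constants
for polynomials on the unit sphere}, arXiv:1708.09837.

\bibitem{ergur} A. A. Erg\"ur, \textit{Multihomogenous nonnegative
polynomials and sums of squares}, arXiv:1601.04623.

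\bibitem{fejer} L. Fej\'er, \textit{\"Uber trigonometrische Polynome},
J. Reine Angew. Math. 146 (1916), 53--82.

\bibitem{gmv} N. G\"artner, V. Magron, F. Vallentin, \textit{Sums of squares
in polynomial time}, arXiv:2606.25118.

\bibitem{rez} B. Reznick, \textit{Uniform denominators in Hilbert's
seventeenth problem}, Math. Z. 220 (1995), 75--97.

\bibitem{sw} E. M. Stein, G. Weiss, \textit{Introduction to Fourier Analysis
on Euclidean Spaces}, Princeton Univ. Press (1971).

\end{thebibliography}
\end{document}
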